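\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A Blow-Up Result for Rate-and-State Models of Earthquake Nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no minimum size for earthquake nucleation under Ruina's slip law, as predicted by Viesca \cite{V23}: on a velocity-weakening quasi-static elastic fault of any size, the slip rate blows up in finite time for an explicit open set of data. For the aging law, and for every intermediate law, we show that no solution blows up on a small fault.
\end{abstract}
\maketitle

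\section{Introduction}

This paper concerns the following system on a nonempty open set $\Gamma\subset\R^d$:
\begin{align}
a\ln V+b\ln\theta&=\tau_0(x)-\Lambda u,\qquad \partial_tu=V-1,\label{eq:balance}\\
\partial_t\theta&=\frac{(V\theta)^{1-\gamma}-V\theta}{\gamma},\label{eq:state}
\end{align}
with $u=0$ at $t=0$, and with $u=0$, $V=1$ outside $\Gamma$. Here $a,b>0$ and $0\le\gamma\le1$ are constants, and $\Lambda$ is the half-Laplacian or a comparable operator. For $\gamma=0$, equation \eqref{eq:state} is read as its limit
\[
\partial_t\theta=-V\theta\ln(V\theta),
\]
which is known as the \emph{slip law}. The other endpoint $\gamma=1$ is the \emph{aging law}. Both go back to Dieterich \cite{D79} and Ruina \cite{R83}, and the intermediate laws were studied in \cite{V23,CV}. The slip law is the one that fits laboratory velocity steps better; see the discussion in \cite{V23}.

The system is the standard model for the onset of an earthquake. The set $\Gamma$ is a fault between two elastic half-spaces, loaded by steady creep of the rest of the interface. The unknown $V>0$ is the slip rate, $\theta>0$ is the state of the frictional contacts, and
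\[
\delta(x,t):=t+u(x,t)=\int_0^tV(x,s)\,ds
\]
is the slip. Equation \eqref{eq:balance} equates frictional strength with elastic shear stress. Inertia is neglected, so the nucleation of an earthquake corresponds to a finite-time blow-up of $V$. The fault is called velocity-weakening if $a<b$.

We now fix the operator. Let $K$ be an even measurable function with
\[
c_K|z|^{-d-1}\le K(z)\le C_K|z|^{-d-1},\qquad c_K>0,
\]
let $H=H(\Gamma)$ consist of the real functions in $H^{1/2}(\R^d)$ that vanish a.e.\ outside $\Gamma$, and put
\[
\E(f,h):=\frac12\iint_{\R^d\times\R^d}K(x-x')\big(f(x)-f(x')\big)\big(h(x)-h(x')\big)\,dx\,dx'.
\]
Then $\Lambda$ is the self-adjoint operator on $L^2(\Gamma)$ associated with the Dirichlet form $(\E,H)$.\footnote{Plane elasticity gives $d=1$ and a multiple of the half-Laplacian. A planar fault in a three-dimensional solid with Poisson ratio $\nu\in(-1,1/2)$, slipping in the direction $e_1$, gives $d=2$ and $K$ proportional to $(1-2\nu+3\nu z_1^2/|z|^2)|z|^{-3}$.} We measure the stiffness of the fault by
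\[
\lambda(\Gamma):=\inf_{0\ne f\in H}\frac{\E(f,f)}{\|f\|_2^2},\qquad
\kappa(\Gamma):=\inf_{x\in\Gamma}\int_{\R^d\setminus\Gamma}K(x-x')\,dx'.
\]
One has $\kappa\le\lambda$. By scaling, $\lambda\le C/r$ if $\Gamma$ contains a ball of radius $r$, and $\kappa\ge c/r$ if $\Gamma$ is contained in one.

All the laws \eqref{eq:state} have the same linearization at the steady state $V=\theta=1$. On a bounded fault this state is linearly stable if $\lambda>b-a$ and unstable if $\lambda<b-a$; compare \cite{R83,RR83}. Linear theory therefore suggests that small faults do not produce earthquakes. For the spring--block model, in which $\Lambda$ is replaced by a number $k$, the nonlinear behavior is well understood:

\begin{thm*}[\cite{GRRT,RR99}]
Let $k>b-a>0$. Under the aging law, every solution of the spring--block model tends to the steady state. Under the slip law, sufficiently large perturbations lead to an unbounded slip rate.
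\end{thm*}

See \cite{CV} for the intermediate laws. What is known about the elastic continuum comes from simulations, asymptotics and special solutions. Characteristic nucleation lengths for the aging law were found in \cite{D92,RA05}, and Viesca \cite{V16} related them to separable solutions $V=W(x)/(T-t)$. For the slip law, Ampuero and Rubin \cite{AR08} observed nucleation zones that shrink as they accelerate. In \cite{V23}, Viesca asked whether a minimum nucleation size exists at all in that case. He showed that separable solutions persist for $\gamma>0$, with a support of length proportional to $\gamma$, and inferred that there is no such size for $\gamma=0$; see also \cite{LN25}. These solutions degenerate as $\gamma\to0$ and do not yield solutions of the slip law. To our knowledge, blow-up under the slip law has not been proved on a bounded fault of any size, nor has it been excluded for large data on small faults when $\gamma>0$. Existence theorems such as \cite{P} concern models with inertia and viscosity.

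We prove both statements. Theorem \ref{thm:main} gives a blow-up criterion for the slip law which can be met on every fault, for all $a<b$. Theorem \ref{thm:reg} shows that the resulting threshold has the right order on small faults, and that a minimum size does exist for each $\gamma>0$.

The difficulty in passing from the block to the continuum is the following. For a block, one may take the slip as the independent variable. In the continuum each point has its own slip, and $\Lambda$ couples points whose slip rates can differ by arbitrarily large factors, through a term with no sign. A part of the fault may run ahead, release its stress and stop. We handle this by averaging against a weight that decays exponentially in the slip. If the rate of decay is chosen correctly and the elastic energy of the square root of the weight is subtracted, the coupling terms combine into a square. The use of weighted averages to prove blow-up goes back to Kaplan \cite{K}, and exponential weights tuned to absorb couplings of indefinite sign appear in \cite{JL} for dyadic models. The identity that produces the square is a form of the C\'ordoba--C\'ordoba inequality \cite{CC}.

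\section{Results and Conjectures}

We work with the variables
\[
p:=\ln V,\qquad y:=-\ln\theta,\qquad w:=p-y=\ln(V\theta).
\]
Put $g_\gamma(s):=\int_0^se^{-\gamma r}\,dr$, and note that $1-e^{-s}\le g_\gamma(s)\le s$. The system becomes
\begin{equation}\label{eq:sys}
ap-by=\tau_0-\Lambda u,\qquad \partial_tu=V-1,\qquad \partial_ty=F(p,y):=Vg_\gamma(w).
\end{equation}
The data are arbitrary functions $p_0,y_0$ in $X:=L^2(\Gamma)\cap L^\infty(\Gamma)$. They determine $V_0$, $\theta_0$, $w_0$ and $\tau_0:=ap_0-by_0$. A \emph{solution} on $[0,T]$ is a pair
\[
p,y\in L^\infty(0,T;L^2(\Gamma))\cap L^\infty(\Gamma\times(0,T))\quad\text{with}\quad V-1\in L^2(0,T;H)
\]
such that $y=y_0+\int_0^tF$, and such that for a.e.\ $t$ the function $u=\int_0^t(V-1)$ lies in the domain of $\Lambda$ and satisfies the first equation of \eqref{eq:sys}. The following lemma gives blow-up a precise meaning. It is proved after the main theorem and its corollaries.

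\begin{lem}\label{lem:lwp}
For all $a,b>0$, $\gamma\in[0,1]$ and $p_0,y_0\in X$, there is a unique solution on a maximal interval $[0,T^*)$, $T^*>0$. If $T^*<\infty$, then $V$ is not essentially bounded on $\Gamma\times(0,T^*)$.
\end{lem}

Our main result is the following.

\begin{thm}[The slip law]\label{thm:main}
Let $\gamma=0$ and $0<a<b$. Suppose that some $\chi\in H\cap L^\infty$ with $\|\chi\|_2=1$ satisfies
\begin{equation}\label{eq:crit}
q:=\int_\Gamma\chi^2\ln(V_0\theta_0)\,dx-\frac{2}{b-a}\,\E(\chi,\chi)>0.
\end{equation}
Then the slip rate blows up in finite time, and
\[
T^*\le\frac{1}{qe^q}\int_\Gamma\chi^2\theta_0\,dx.
\]
\end{thm}

\begin{rem}
Condition \eqref{eq:crit} says that the Schr\"odinger operator $2\Lambda-(b-a)\ln(V_0\theta_0)$ has negative spectrum. It is an open condition in $X\times X$, and it involves no symmetry, monotonicity or pointwise sign of the data.
\end{rem}

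\begin{rem}
The proof uses the friction law only where $\chi\ne0$. Elsewhere it needs only $V\ge0$. For solutions of the same regularity, the rest of the interface may thus be locked or obey a different friction law.
\end{rem}

\begin{rem}
Inertia is often mimicked by adding a damping term $\eta V$ to the left side of \eqref{eq:balance}. As long as $\eta V\le a$ where $\chi\ne0$, the proof applies with $w+\eta V/a-1\le w$ in place of $w$ in the functional $I$ below, and with $\ge$ in \eqref{eq:I}. Hence if $q>1$, a solution of the damped system cannot stay below the seismic speed $a/\eta$.
\end{rem}

Here are two consequences. The first answers the question of \cite{V23}.

\begin{cor}[No minimum nucleation size]\label{cor:small}
Let $\gamma=0$ and $0<a<b$. If $\ln(V_0\theta_0)\ge m$ on a nonempty open set $U\subset\Gamma$ and $(b-a)m>2\lambda(U)$, then $T^*<\infty$. In particular, on every fault $\Gamma$ there are data $p_0,y_0\in C_c^\infty(\Gamma)$ whose solution blows up in finite time.
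\end{cor}

On a long one-dimensional fault, no condition on the amplitude is needed.

\begin{cor}[Small perturbations on the line]\label{cor:line}
Let $\gamma=0$, $0<a<b$ and $\Gamma=\R$. Suppose that $w_0=\ln(V_0\theta_0)$ is a nonzero element of $L^1(\R)$ with $\int w_0\ge0$. Then $T^*<\infty$. The same holds on $\Gamma=(-L,L)$, with the restricted data, for all large $L$.
\end{cor}

In the opposite direction we have the following.

\begin{thm}[Global existence]\label{thm:reg}
Let $\Gamma$ be bounded and $a,b>0$.
\begin{enumerate}
\item[(i)] Let $\gamma=0$ and $m>0$. If $|p_0|,|y_0|\le m$ and $\kappa(\Gamma)>2b(1+m)$, then $T^*=\infty$, and $|p|,|y|\le m$ for all time.
\item[(ii)] Let $0<\gamma\le1$. If $\gamma\lambda(\Gamma)>b-a$, then $T^*=\infty$ for all data.
\end{enumerate}
\end{thm}

Thus, for $a<b$, a minimum nucleation size exists if and only if $\gamma>0$. For the aging law, part (ii) excludes blow-up from arbitrary data in the whole range of linear stability.

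For the slip law, consider a steadily sliding ball of radius $r$ on which the stress is suddenly raised by $am$, so that $V_0=e^m$ and $\theta_0=1$. Corollary \ref{cor:small} and part (i) give
\begin{equation}\label{eq:threshold}
T^*<\infty\quad\text{if }\ r>\frac{C}{(b-a)m},\qquad\qquad T^*=\infty\quad\text{if }\ r<\frac{c}{b(1+m)},
\end{equation}
where $c,C>0$ depend only on $d$ and $K$. For fixed $a<b$ and $m\ge1$, the critical radius is therefore of order $1/m=1/\ln(V_0\theta_0)$. This is consistent with the logarithmic shrinking of the nucleation zone reported in \cite{AR08}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T<T^*$ and set
\[
\beta:=\frac{b-a}{a}>0,\qquad \varphi:=\chi e^{-\beta\delta/2},
\]
so that $\partial_t\varphi=-\frac\beta2V\varphi$ and $\partial_t\varphi^2=-\beta V\varphi^2$. We first check that the differentiations below are legitimate. The seminorm $[f]:=\E(f,f)^{1/2}$ vanishes on constants. It satisfies $[fh]\le\|f\|_\infty[h]+\|h\|_\infty[f]$, and $[G\circ f]\le\operatorname{Lip}(G)[f]$. Since $u\in H^1(0,T;H)$, and $\chi$, $V$, $\delta$ are bounded, both $V\varphi$ and $V\varphi^2$ lie in $L^2(0,T;H)$. Hence $\varphi,\varphi^2\in H^1(0,T;H)$.

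By \eqref{eq:sys}, we have $aw=\tau_0+(b-a)y-\Lambda u$. The absolutely continuous function
\[
I(t):=\frac1a\Big(\int_\Gamma\varphi^2\big(\tau_0+(b-a)y\big)\,dx-\E(u,\varphi^2)\Big)
\]
therefore equals $\int\varphi^2w$ for a.e.\ $t$, and $I(0)=\int\chi^2w_0$. Under the slip law $\partial_ty=Vw$, and so for a.e.\ $t$
\begin{equation}\label{eq:I}
a\frac{dI}{dt}=-a\beta\int_\Gamma V\varphi^2w\,dx+(b-a)\int_\Gamma\varphi^2Vw\,dx-\E(V,\varphi^2)=-\E(V,\varphi^2),
\end{equation}
by the choice of $\beta$. We also have
\begin{equation}\label{eq:E}
\frac{d}{dt}\E(\varphi,\varphi)=-\beta\,\E(V\varphi,\varphi).
\end{equation}
Neither right-hand side has a sign. However, if primes denote values at $x'$, then
\[
2(V\varphi-V'\varphi')(\varphi-\varphi')-(V-V')(\varphi^2-\varphi'^2)=(V+V')(\varphi-\varphi')^2.
\]
Together with \eqref{eq:I} and \eqref{eq:E}, this gives the monotonicity formula
\begin{equation}\label{eq:mono}
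\frac{d}{dt}\Big(I-\frac{2}{b-a}\E(\varphi,\varphi)\Big)=\frac1{2a}\iint K(x-x')(V+V')(\varphi-\varphi')^2\,dx\,dx'\ge0.
\end{equation}
The quantity in parentheses equals $q$ at $t=0$. Consequently $I(t)\ge q$ on $[0,T]$.

Next we use the elementary inequality
\begin{equation}\label{eq:tangent}
se^s\ge e^q\big((1+q)s-q^2\big),\qquad s\in\R.
\end{equation}
For $s\ge0$ it follows from $e^s\ge e^q(1+s-q)$ and $s(1+s-q)=(1+q)s-q^2+(s-q)^2$. For $s<0$ it follows from $se^s\ge s\ge e^q(1+q)s$.

Consider the positive quantity $\Theta(t):=\int_\Gamma\varphi^2\theta\,dx$. We have $\partial_t\varphi^2\le0$, $\partial_t\theta=-we^w$ and $\int\varphi^2\le1$. Hence \eqref{eq:tangent} yields, for a.e.\ $t$,
\[
\frac{d\Theta}{dt}\le-\int_\Gamma\varphi^2we^w\,dx\le-e^q\big((1+q)I-q^2\big)\le-qe^q.
\]
It follows that $qe^qT\le\Theta(0)=\int\chi^2\theta_0$. As $T<T^*$ was arbitrary, the bound on $T^*$ follows, and $V$ is unbounded by Lemma \ref{lem:lwp}.
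\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Truncation does not increase $\E$. So there is a bounded $\chi\in H(U)\subset H(\Gamma)$ with $\|\chi\|_2=1$ and $2\E(\chi,\chi)<(b-a)m$, and it satisfies \eqref{eq:crit}. For the last claim, take a ball $U$ with $\overline U\subset\Gamma$, let $y_0=0$, and choose $p_0\in C_c^\infty(\Gamma)$ large on $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
We use the usual weak-coupling argument. For $j\ge1$ let
\[
\chi_j(x):=\frac1j\int_{e^{-2j}}^{e^{-j}}\cos(\xi x)\,\frac{d\xi}{\xi}.
\]
Then $\chi_j\in H^{1/2}(\R)$, $|\chi_j|\le1$, $\chi_j\to1$ pointwise, and $\E(\chi_j,\chi_j)\le C\int|\xi||\widehat{\chi_j}|^2\,d\xi\le C/j$. Choose $\zeta\in C_c^\infty(\R)$ with $\int w_0\zeta>0$, and put $\chi=\chi_j+s\zeta$. As $j\to\infty$,
\[
\int\chi^2w_0-\frac{2\E(\chi,\chi)}{b-a}\longrightarrow\int w_0+2s\int w_0\zeta+s^2\Big(\int w_0\zeta^2-\frac{2\E(\zeta,\zeta)}{b-a}\Big).
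\]
The limit is positive for small $s>0$. After normalization, \eqref{eq:crit} holds for large $j$. By density it also holds for some $\chi\in C_c^\infty(\R)$, which proves the claim about intervals.
\end{proof}

The remaining proofs rely on the Yosida approximation (see \cite{B})
\[
J_n:=(1+\Lambda/n)^{-1},\qquad\Lambda_n:=n(1-J_n)=\Lambda J_n.
\]
Since $\E$ is a Dirichlet form, $J_n$ is a positivity preserving contraction on $L^2(\Gamma)$ and on $L^\infty(\Gamma)$; see \cite[Chapter 1]{Da}. In particular, $\Lambda_n$ is bounded on $X$ and $\Lambda_n1\ge0$. Writing $h=J_nh+\Lambda_nh/n$ gives
\begin{equation}\label{eq:yos}
\langle\Lambda_nh,h\rangle=\E(J_nh,J_nh)+\|\Lambda_nh\|_2^2/n.
\end{equation}
The approximate system is the locally Lipschitz ODE in $X\times X$
\begin{equation}\label{eq:app}
\partial_ty=F(p,y),\qquad a\,\partial_tp=bF(p,y)-\Lambda_n(V-1),
\end{equation}
with data $(p_0,y_0)$. Its solution satisfies \eqref{eq:sys} with $\Lambda_n$ in place of $\Lambda$. We display the index $n$ on this solution only when needed.

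\begin{lem}\label{lem:mp}
Let $f\in C^1([0,T];L^\infty(\Gamma))$ with $f(0)\le0$, and let $\mu=\mu(x,t)\ge0$ be bounded and measurable. If $\partial_tf+\mu\Lambda_nf\le Cf$ a.e.\ on $\{f>0\}$, then $f\le0$.
\end{lem}

\begin{proof}
On $\{f>0\}$ we have $-\Lambda_nf\le n\|f_+\|_\infty$. Thus $\|f_+(t)\|_\infty\le C'\int_0^t\|f_+\|_\infty\,ds$, and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lwp}]
\emph{Step 1: an upper bound on $V$ controls everything.} Suppose that a solution of \eqref{eq:sys} or \eqref{eq:app} satisfies $V\le M$ up to time $T$, where $M\ge1$. We have $\partial_t\theta\le1-V\theta\le1$, and $F\le0$ wherever $y\ge p$. Hence
\begin{equation}\label{eq:ybound}
-\ln(\|\theta_0\|_\infty+T)\le y\le\max(\|y_0\|_\infty,\ln M).
\end{equation}
The lower bound does not use $M$. Now $w$ is bounded above, and $F=e^y\,e^wg_\gamma(w)$ with $e^w-1\le e^wg_\gamma(w)\le we^w$. So $|F|\le N$, where $N$ depends only on $M$, $T$ and a bound for $\|y_0\|_\infty$.

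For \eqref{eq:app}, put
\[
M_+(t):=\max(1,\operatorname{ess\,sup}V_0)\,e^{bNt/a},\qquad M_-(t):=\min(1,\operatorname{ess\,inf}V_0)\,e^{-bNt/a}.
\]
Since $\Lambda_n1\ge0$, both $f=V-M_+$ and $f=M_--V$ satisfy $a\partial_tf+V\Lambda_nf\le bNf$ on $\{f>0\}$. By Lemma \ref{lem:mp},
\begin{equation}\label{eq:Vbound}
M_-(t)\le V\le M_+(t).
\end{equation}
So $p$ and $y$ are bounded. It follows that $|F|\le C(|p|+|y|)$ and that $V-1-p$ is comparable to $p^2$. The identity
\[
a\frac{d}{dt}\int_\Gamma(V-1-p)\,dx+\langle\Lambda_n(V-1),V-1\rangle=b\int_\Gamma F\,(V-1)\,dx,
\]
the equation for $y$ and Gronwall's inequality then give
\begin{equation}\label{eq:L2}
\sup_{t\le T}\big(\|p\|_2+\|y\|_2\big)+\int_0^T\langle\Lambda_n(V-1),V-1\rangle\,dt\le C,
\end{equation}
with $C$ independent of $n$. In particular, the solution of \eqref{eq:app} exists as long as $V$ stays bounded above.

\emph{Step 2: if $V_n\le M$ on $[0,T]$ for all large $n$, then $(p_n,y_n)$ converges to a solution on $[0,T]$.} Put $\sigma_n:=\Lambda J_nu_n=\tau_0-ap_n+by_n$, which is bounded in $L^2$, and $r_n:=\Lambda_n(V_n-1)/n$. Then $V_n-1=\partial_tJ_nu_n+r_n$. By \eqref{eq:yos} and \eqref{eq:L2}, $\int_0^T\|r_n\|_2^2\,dt\le C/n$. Subtract the stress balances with indices $n$ and $\ell$, and multiply by $V_n-V_\ell$:
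\begin{multline*}
a\langle p_n-p_\ell,V_n-V_\ell\rangle+\frac12\frac{d}{dt}\E(J_nu_n-J_\ell u_\ell,J_nu_n-J_\ell u_\ell)\\
=b\langle y_n-y_\ell,V_n-V_\ell\rangle-\langle\sigma_n-\sigma_\ell,r_n-r_\ell\rangle.
\end{multline*}
By \eqref{eq:Vbound}, the first term is at least $c\|p_n-p_\ell\|_2^2$, and $|V_n-V_\ell|\le C|p_n-p_\ell|$. Integrating, we get
\[
\int_0^t\|p_n-p_\ell\|_2^2\,ds\le C\int_0^t\|y_n-y_\ell\|_2^2\,ds+C(n^{-1/2}+\ell^{-1/2}).
\]
The equation for $y$ gives $\|y_n(t)-y_\ell(t)\|_2^2\le C\int_0^t\|p_n-p_\ell\|_2^2\,ds$. By Gronwall's inequality, $(p_n,y_n)$ is a Cauchy sequence in $L^2(\Gamma\times(0,T))$, and its limit inherits the bounds of Step 1. By \eqref{eq:yos} and \eqref{eq:L2}, $J_n(V_n-1)$ is bounded in $L^2(0,T;H)$, so $V-1$ belongs to this space. Since $\Lambda$ is closed, the limit is a solution.

The same computation for two solutions of \eqref{eq:sys}, with the identity in place of $J_n,J_\ell$ and with $r_n=r_\ell=0$, proves uniqueness.

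\emph{Step 3: continuation.} Suppose $V_0\le M$ and $|y_0|\le M$, where $M\ge1$. By \eqref{eq:Vbound} and continuity in time, $V_n\le2M$ on an interval $[0,T_0]$, where $T_0>0$ depends on the data only through $M$. Step 2 gives a solution there. Finally, if $T^*<\infty$ and $V$ were bounded up to $T^*$, then $y$ would be bounded too by \eqref{eq:ybound}. We could then restart from a.e.\ time close to $T^*$, with a uniform $T_0$, and extend the solution beyond $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Steps 1 and 2 above, it suffices to bound the solutions of \eqref{eq:app} uniformly for large $n$.

(i) For $h\in H$, the form $\E(h,h)$ is the sum of its part over $\Gamma\times\Gamma$ and of $\int_\Gamma h(x)^2\int_{\R^d\setminus\Gamma}K(x-x')\,dx'dx$. So $\E-\kappa\langle\cdot,\cdot\rangle$ is also a Dirichlet form, and $(n+\kappa)(n+\Lambda)^{-1}$ is a contraction on $L^\infty$. This gives
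\[
\Lambda_n1\ge\kappa_n:=\frac{n\kappa}{n+\kappa}.
\]
Since $me^m\le(1+m)(e^m-1)$, the hypothesis provides $m'>m$ such that $\kappa_n(e^m-1)\ge2bm'e^{m'}$ for all large $n$.

Consider an interval $[0,T]$ on which $|p|\le m'$. The equation $\partial_ty=V(p-y)$ gives $|y|\le m'$, and hence $|F|\le2m'V$. For $f=V-e^m$ we obtain
\[
a\partial_tf+V\Lambda_nf=V\big(bF-(e^m-1)\Lambda_n1\big)\le0.
\]
For $f=e^{-m}-V$ we obtain, on $\{f>0\}$,
\[
a\partial_tf+V\Lambda_nf=-V\big(bF+(1-e^{-m})\Lambda_n1\big)\le Ve^{-m}\big(2bm'-\kappa_n(e^m-1)\big)\le0.
\]
Lemma \ref{lem:mp} improves the bound to $|p|\le m$. By continuity this holds for all time, and then $|y|\le m$ as well.

(ii) Fix $T$ and work on the part of $[0,T]$ where the solution of \eqref{eq:app} exists. Constants may depend on $T$ and on the data, but not on $n$. We have $F\le V/\gamma$ and $F\le Vw$. With the lower bound in \eqref{eq:ybound}, this gives
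\begin{equation}\label{eq:ydelta}
-C\le y\le C+\delta/\gamma.
\end{equation}
We bound in turn $\|\delta\|_2$, $\|\delta\|_\infty$ and $V$.

First, multiply $\Lambda_nu=\tau_0+(b-a)y-aw$ by $V-1$. Using $Vw\ge\partial_ty$, $w\le V-y$ and \eqref{eq:ydelta}, we find
\[
\frac12\frac{d}{dt}\langle\Lambda_nu,u\rangle\le\int_\Gamma\Big(\frac{(b-a)_+}{\gamma}\,\delta V-a\,\partial_ty+C(V+1)\Big)dx.
\]
Integration in time and the spectral theorem give
\[
\frac{n\lambda}{n+\lambda}\|\delta-t\|_2^2\le\frac{(b-a)_+}{\gamma}\|\delta\|_2^2+C\|\delta\|_2+C.
\]
Since $\Gamma$ is bounded we have $\lambda>0$, and thus $\lambda>(b-a)_+/\gamma$. Hence $\|\delta\|_2\le C$ for large $n$.

Second, we need a smoothing estimate. The Nash inequality $\|f\|_2^{2+2/d}\le C\E(f,f)\|f\|_1^{2/d}$ holds on $H$, because it holds on $H^{1/2}(\R^d)$. It implies $\|e^{-s\Lambda}\|_{L^2\to L^\infty}\le Cs^{-d/2}$; see \cite[Section 2.4]{Da}. Split $\Lambda^{-1}=\int_0^\infty e^{-s\Lambda}\,ds$ at $s=\epsilon$, and use the $L^\infty$ contraction property on the first piece and $\lambda>0$ on the second. As $\Lambda_n^{-1}=\Lambda^{-1}+1/n$, we obtain for every $\epsilon>0$
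\begin{equation}\label{eq:smooth}
\|\Lambda_n^{-1}h\|_\infty\le(\epsilon+1/n)\|h\|_\infty+C_\epsilon\|h\|_2.
\end{equation}
Fix a time $t_1$. By \eqref{eq:ydelta} and the monotonicity of $\delta$, the function $h:=C+(b/\gamma)\delta(t_1)\ge0$ satisfies $\tau_0+by\le h$ for $t\le t_1$. Let $f:=u-\Lambda_n^{-1}h$. Then $f(0)\le0$ and $\Lambda_nf\le-ap$. Moreover $\partial_tf=e^p-1=\mu\,ap$, where $\mu:=(e^p-1)/(ap)$ is positive and bounded. Thus $\partial_tf+\mu\Lambda_nf\le0$, and Lemma \ref{lem:mp} gives
\[
0\le\delta(t_1)\le T+\Lambda_n^{-1}h.
\]
Apply \eqref{eq:smooth} with $(b/\gamma)(\epsilon+1/n)\le1/2$. Since $\|h\|_2\le C$, we conclude that $\|\delta(t_1)\|_\infty\le C$.

Third, we now have $|u|\le D-1$ for a constant $D$, and $\Lambda_nu\le C-ap$. Let $A\ge\max(1,\|V_0\|_\infty)$ and put
\[
f:=V-1-A(D-u).
\]
Then $f(0)\le0$. On $\{f>0\}$ we have $A<V\le f+1+2DA$, and therefore
\begin{align*}
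a\partial_tf+V\Lambda_nf&=bVF+aA(V-1)-ADV\Lambda_n1+AV\Lambda_nu\\
&\le\frac b\gamma Vf+V\Big(\frac b\gamma(1+2DA)+A(a+C-a\ln A)\Big).
\end{align*}
The last bracket is negative for a large $A$ that does not depend on $n$. For fixed $n$ the coefficient $bV/\gamma$ is bounded on compact subintervals of the interval of existence, so Lemma \ref{lem:mp} applies. It gives $V\le1+2DA$, as required.
\end{proof}

We end with some questions that are not settled here. The two bounds in \eqref{eq:threshold} differ by a factor of order $b/(b-a)$, and we expect that $m$ times the critical radius has a limit as $m\to\infty$. The formula \eqref{eq:mono} does not describe the singularity. In view of \cite{AR08,V23}, one expects that under the slip law the slip rate generically diverges at a single point. Finally, we have not proved blow-up for $\gamma>0$, where the cancellation in \eqref{eq:I} is lost. The separable solutions of \cite{V16,V23} suggest that, for every $a<b$, it occurs from data in $X$ on all balls of radius larger than $C(a,b)\gamma$. Theorem \ref{thm:reg}(ii) would then give the correct order of the minimum nucleation size as $\gamma\to0$.

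\end{document}
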